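\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{Linear Radon numbers from a random coloring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
P\'alv\"olgyi proved that in a convexity space with Radon number $r$, any $c(r)\cdot k$ points can be split into $k$ parts whose convex hulls share a point.
We give a short, self-contained proof: color the points at random with $2k$ colors; with positive probability, the hulls of $k$ color classes share a point.
The proof also lowers $c(r)$ from about $r^{r^{r^{\log r}}}$ to $r^{\log_2 r+O(1)}$.
\end{abstract}

\section{Introduction}

A \emph{convexity space} consists of a nonempty set $X$ and an intersection-closed family of subsets of $X$, called \emph{convex sets}, which includes $\emptyset$ and $X$.
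The \emph{hull} $\conv(S)$ of $S\subset X$ is the smallest convex set that contains $S$.
We say that some sets \emph{intersect} if there is a point common to all of them.
The $k$-th \emph{Radon number} $r_k$ is the least $n$ such that any $n$ points can be split into $k$ parts whose hulls intersect, and $r=r_2$ is the Radon number of the space.
The \emph{Helly number} is the least $h$ such that every finite non-intersecting family of convex sets has a non-intersecting subfamily with at most $h$ members.

By the theorems of Radon \cite{Radon} and Tverberg \cite{Tverberg}, the usual convex sets of $\mathbb R^d$ satisfy $r_k=(r-1)(k-1)+1$.
Calder \cite{Calder} and Eckhoff \cite{Eckhoff} asked if this value is an upper bound in every convexity space.
Bukh \cite{Bukh} found a counterexample, and proved that $r_k=O(k^2\log^2k)$ for fixed $r$.
The right order of growth in $k$ was determined by P\'alv\"olgyi.

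\begin{thm}[P\'alv\"olgyi \cite{Palvolgyi}]\label{main}
For every $r$ there is a $c(r)$ such that $r_k\le c(r)\cdot k$ holds for all $k$ in all convexity spaces with Radon number $r$.
\end{thm}

His constant is about $r^{r^{r^{\log r}}}$.
Bounds polynomial in $r$ were later obtained for spaces that satisfy a separation axiom \cite{AS,KS,CHJL}; in particular, Cho, Holmsen, Jung and Liu \cite{CHJL} showed that $r_k=O(r^2\log r)\cdot k$ if points can be separated from convex sets by halfspaces.
For general spaces, we know of no other proof of Theorem \ref{main}, and of no better constant.
We give a simpler proof, which yields the following explicit bound.

\begin{thm}\label{explicit}
Let $h\ge2$. If the Helly number of a convexity space is at most $h$ and $r_h$ exists, then $r_k\le\lceil 12\,h\ln h\cdot r_h\cdot k\rceil$ for all $k$.
\end{thm}

Two classical facts turn this into Theorem \ref{main}: the Helly number is less than $r$ (Levi \cite{Levi}), and $r_h\le r^{\lceil\log_2h\rceil}$ (Jamison \cite{Jamison}).
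Choosing $h=r$, we get
\[
c(r)=\bigl\lceil 12\,r^{\lceil\log_2r\rceil+1}\ln r\bigr\rceil=r^{\log_2r+O(1)}.
\]
Each of these facts takes a few lines to prove, and we include those lines, so that no outside result is needed.

The proof in \cite{Palvolgyi} applies the fractional Helly theorem of Holmsen and Lee \cite{HolmsenLee} to the hulls of all subsets of a fixed size, and then finds $k$ disjoint subsets in the resulting hypergraph.
That theorem, in turn, rests on a colorful Helly theorem and on Holmsen's theorem about large cliques in hypergraphs \cite{Holmsen}.
We work instead with the $2k$ classes of a single random coloring, which are disjoint from the start.
Lemma \ref{few} says that any $h$ of their hulls are very likely to intersect.
Lemma \ref{many} says that if almost all $h$-tuples intersect, then so do half of the hulls.
This weak form of the fractional Helly theorem has a direct proof, which avoids the iteration behind the clique theorem.

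The ingredients have the following sources.
Lemma \ref{few} is proved by McDiarmid's coupling \cite{McDiarmid}, which Ferber and Krivelevich \cite{FK} applied to randomly colored graphs; it is a close relative of the multicolor Sauer--Shelah lemma \cite{KM,Steele}.
Lemma \ref{many} is not new in substance: it merges the colorful Helly argument of \cite[Lemma 2.3]{HolmsenLee} with the maximal matching argument of \cite[Lemma 3.1]{Holmsen} (see also Kim \cite{Kim}).
Random partitions were used for Tverberg-type problems in $\mathbb R^d$ by Sober\'on \cite{Soberon}, and in separable spaces in \cite{CHJL}, in both cases with the help of halfspaces.

\bigskip
\noindent
\textbf{\large Sets vs.\ multisets}
\smallskip

From now on, and in Theorem \ref{explicit}, the points in the definition of $r_k$ may be repeated, and copies of a point may go to different parts.
This can only increase $r_k$.
It does not change $r$, because two copies of a point can be put on opposite sides.
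Thus, like \cite{Palvolgyi}, we get Theorem \ref{main} both for sets and for multisets.
Convex sets in a family are also counted with multiplicity.

\section{Proof}

Let $h$ be as in Theorem \ref{explicit}, fix $k$, and put $n=r_h$ and $m=h^n$.
As $n\ge h\ge2$, each of $n$, $2^n$ and $2h$ is at most $m$.
We write $[n]=\{1,\ldots,n\}$.
Given convex sets $C_1,\ldots,C_{2k}$, call a tuple $(a_1,\ldots,a_h)\in[2k]^h$ \emph{bad} if $C_{a_1}\cap\dots\cap C_{a_h}=\emptyset$.
The entries of a tuple need not be different.

\begin{lem}\label{few}
Color the points of a finite multiset $P$ independently and uniformly with colors from $[2k]$, and let $C_a$ be the hull of the points of color $a$.
Then each tuple is bad with probability at most $2^ne^{-|P|/(4k)}$.
\end{lem}

\begin{proof}
Fix $(a_1,\ldots,a_h)$.
Allow a point, instead of having a color, to be \emph{deleted} or to be a \emph{joker}.
Say that we \emph{win} if we can choose a color for each joker so that the hulls of the color classes $a_1,\ldots,a_h$ intersect.
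In the original coloring, we lose exactly when the tuple is bad.

One point at a time, replace the rule ``get a random color'' by the rule ``become a joker with probability $\frac1{2k}$, and get deleted otherwise'', keeping the points independent.
We claim that no replacement increases the probability of winning.
Let $p$ be the point whose rule is replaced, and condition on the states of all other points.
If we win with $p$ deleted, then we win with every color of $p$, so under the old rule we win surely.
Otherwise, let $w$ be the number of colors of $p$ with which we win.
Then the probability of winning is $\frac w{2k}$ under the old rule and $\frac{\min(w,1)}{2k}$ under the new one.
This proves the claim.

After all replacements, we win whenever the number $J$ of jokers is at least $n=r_h$: split $n$ jokers into $h$ parts whose hulls intersect, and give color $a_j$ to the $j$-th part.
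So the tuple is bad with probability at most
\[
\Pr(J<n)\le\mathbb E\bigl[2^{n-J}\bigr]=2^n\Bigl(1-\frac1{4k}\Bigr)^{|P|}\le2^ne^{-|P|/(4k)}.\qedhere
\]
\end{proof}

\begin{lem}\label{many}
If no $k$ of the convex sets $C_1,\ldots,C_{2k}$ intersect, then the fraction of bad tuples in $[2k]^h$ is more than $m^{-2h-1}$.
\end{lem}

\begin{proof}
Let $M$ be a maximal collection of bad tuples such that no index occurs in two of them.
Since the Helly number is at most $h$, a bad tuple can be formed from any $k$ indices.
Hence $M$ leaves fewer than $k$ indices unused, and $|M|>k/h$.

For each of the $m$ maps $\chi\colon[n]\to[h]$, pick a tuple from $M$ independently and uniformly, and denote the convex sets that it indexes by $D_{\chi,1},\ldots,D_{\chi,h}$.
We claim that in every outcome there is an $i\in[n]$ with
\[
\bigcap_\chi D_{\chi,\chi(i)}=\emptyset.
\]
If not, take a point $x_i$ from this intersection for every $i$.
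As $n=r_h$, there is a $\chi$ for which the hulls of the $h$ parts $\{x_i\mid\chi(i)=j\}$, $j\in[h]$, intersect.
The $j$-th part lies in $D_{\chi,j}$, and hence so does its hull.
But $D_{\chi,1},\ldots,D_{\chi,h}$ do not intersect, a contradiction.

Using the Helly number again, in every outcome there are an $i$ and $h$ different maps $\chi_1,\ldots,\chi_h$ such that the indices of $D_{\chi_1,\chi_1(i)},\ldots,D_{\chi_h,\chi_h(i)}$ form a bad tuple.
For any fixed $i$ and different $\chi_1,\ldots,\chi_h$, these indices are independent, and each is uniform on $|M|$ values.
So if there are $b$ bad tuples in total, the union bound gives $1\le nm^h\cdot b/|M|^h$.
Therefore
\[
\frac b{(2k)^h}>\frac1{nm^h(2h)^h}\ge m^{-2h-1}.\qedhere
\]
\end{proof}

Now suppose that $|P|\ge12\,h\ln h\cdot nk=12hk\ln m$, and color $P$ at random with $2k$ colors.
By Lemma \ref{few}, the expected fraction of bad tuples is at most $2^nm^{-3h}\le m^{1-3h}\le m^{-2h-1}$.
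Take a coloring in which this fraction is at most its expectation.
By Lemma \ref{many}, the hulls of some $k$ color classes intersect.
Adding all remaining points to one of these classes gives the required partition of $P$, and Theorem \ref{explicit} follows.\qed

\medskip

To complete the proof of Theorem \ref{main}, we recall the arguments of Levi and Jamison.

\emph{The Helly number is less than $r$.}
Suppose that $K_1,\ldots,K_q$ is a minimal non-intersecting family of convex sets with $q\ge r$.
Pick $x_i\in\bigcap_{j\ne i}K_j$ for $i\in[r]$, and split these points into two parts whose hulls share a point $x$.
Each $K_j$ misses at most one $x_i$, so it contains one of the two parts.
Thus every $K_j$ contains $x$, a contradiction.

\emph{We have $r_h\le r^{\lceil\log_2h\rceil}$.}
Since parts can be merged, it suffices to show that $r_{2\ell}\le r\cdot r_\ell$.
Divide $r\cdot r_\ell$ points into $r_\ell$ groups of size $r$, and split the $i$-th group into parts $A_i,B_i$ whose hulls share a point $y_i$.
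Then split $[r_\ell]$ into $I_1,\ldots,I_\ell$ so that the hulls of the sets $\{y_i\mid i\in I_j\}$ share a point $y$.
The hull of each of the $2\ell$ parts $\bigcup_{i\in I_j}A_i$ and $\bigcup_{i\in I_j}B_i$, $j\in[\ell]$, contains $y$.\qed

\bigskip
\noindent
\textbf{\large Concluding remarks}
\smallskip

The weak Eckhoff conjecture (see \cite{Palvolgyi,KS,CHJL}) states that $r_k=O(rk)$ with an absolute constant.
Theorem \ref{explicit} confirms it for all spaces with Helly number $2$, where it gives $r_k\le17rk$.
More generally, for bounded Helly number it gives a coefficient of $k$ that is polynomial in $r$, without any separation axiom.

We do not settle the conjecture in general.
The only superpolynomial factor in our $c(r)$ comes from Jamison's bound, so $c(r)$ can be chosen to be a polynomial if and only if the single number $r_r$ is bounded by a polynomial of $r$.
It would be interesting to decide whether it is.

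\end{document}
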